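\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\lct}{\operatorname{lct}}

\title{\textbf{On the weights of a topologically trivial unfolding of a quasi-homogeneous map germ}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a finitely determined, quasi-homogeneous map germ from $(\C^n,0)$ to $(\C^p,0)$, with $2\leq p\leq n+1$. By a theorem of Damon, its unfoldings of non-negative weight are topologically trivial. We prove the converse, up to isomorphism of unfoldings and in any corank, for all such germs with $p\leq 4$. For every pair $(n,p)$ we prove it when the image, or the discriminant, of $f$ has multiplicity $2$ or sufficiently large multiplicity. For $p=n+1$ the converse was proposed as a question by Silva and Silva Jr., who proved it for corank $1$ germs from $(\C^2,0)$ to $(\C^3,0)$. The main step is a version of Varchenko's theorem on the $\mu$-constant stratum for hypersurfaces with non-isolated singularities.
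\end{abstract}

\section{Introduction}

In this paper $f:(\C^n,0)\rightarrow(\C^p,0)$, with $2\leq p\leq n+1$, denotes a finitely $\mathcal{A}$-determined map germ which is quasi-homogeneous. This means that there are positive integers $v_i$ and $w_j$ such that
\[
f_j(\lambda^{v_1}x_1,\dots,\lambda^{v_n}x_n)=\lambda^{w_j}f_j(x),\qquad j=1,\dots,p.
\]
A polynomial map $g=(g^1,\dots,g^p)$ has \textit{weight} $\nu$ if each $g^j$ is quasi-homogeneous of degree $w_j+\nu$. Damon \cite{damon} proved that an unfolding which adds to $f$ only terms of non-negative weight is topologically trivial.

To see what a converse should say, take the corank $2$ germ
\[
f(x,y)=(x^2,\ y^3,\ (x+y)^5),
\]
which is finitely determined \cite{penafort}, and add to its last coordinate one of the terms $txy^5$, $tx^4$ or $txy^3$. The first has weight $1$, so Damon's theorem applies. The second has weight $-1$, but a change of coordinates in the target removes it. The third also has weight $-1$, and it cannot be removed. One expects the topology to change in the third family. This leads to the following question.

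\begin{flushleft}
\textbf{Question 1:} Is every topologically trivial one-parameter unfolding of $f$ isomorphic to an unfolding of non-negative weight?
\end{flushleft}

For functions with an isolated singularity, the corresponding statement is Varchenko's description of the $\mu$-constant stratum \cite{varchenko}. For $p=n+1$ the question was raised by Silva and Silva Jr. \cite[Question 2]{silva}. They gave a positive answer for germs of corank $1$ from $(\C^2,0)$ to $(\C^3,0)$, and pointed out that the answer is negative in general when $p>n+1$.

Denote by $\Delta(f)$ the discriminant of $f$, which is its image when $p=n+1$. Our first result settles Question 1 when the target has dimension at most $4$. It includes all germs from $(\C^2,0)$ to $(\C^3,0)$ and from $(\C^3,0)$ to $(\C^4,0)$, whatever their corank.

\begin{theorem}\label{main1}
Let $f:(\C^n,0)\rightarrow(\C^p,0)$ be a finitely determined, quasi-homogeneous map germ, with $2\leq p\leq n+1$ and $p\leq 4$. For a one-parameter unfolding $F=(f_t,t)$ of $f$, the following are equivalent.
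\begin{itemize}
\item[(a)] $F$ is topologically trivial.
\item[(b)] The part of $\Delta(f_t)$ in a Milnor ball is contractible for all small $t$.
\item[(c)] $F$ is isomorphic to an unfolding $f+\sum_{k=1}^r\beta_k(t)g_k$ in which every $g_k$ has non-negative weight.
\end{itemize}
\end{theorem}

In arbitrary dimensions we obtain a numerical criterion. Let $h$ be a reduced quasi-homogeneous equation of $\Delta(f)$, let $d$ be its weighted degree, and let $m(f)$ be its multiplicity at $0$. Set
\[
|w|=w_1+\cdots+w_p\qquad\mbox{and}\qquad c=c(h)=\min\{\lct_y(h)\ :\ h(y)=0,\ y\neq 0\},
\]
where $\lct$ is the log canonical threshold. The number $c$ depends only on the stable singularities that $f$ has away from the origin.

\begin{theorem}\label{main2}
The conclusion of Theorem \ref{main1} holds for any $2\leq p\leq n+1$, provided that
\begin{equation}\label{star}
|w|\leq c\cdot d.
\end{equation}
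It also holds in each of the following situations:
\begin{itemize}
\item[(1)] $m(f)\leq 2$;
\item[(2)] $m(f)\geq K(n,p)$, a constant depending only on $n$ and $p$;
\item[(3)] $p=n+1$, $n\leq 6$ and $m(f)\geq n+1$;
\item[(4)] $p=n+1$, $f$ has corank $1$ and $m(f)\geq n$.
\end{itemize}
\end{theorem}

We do not settle Question 1 in every case: for $p\geq 5$ it remains open for the germs, of bounded multiplicity, which are not covered by Theorem \ref{main2}.

The idea of recovering the weights from the Hodge theory of the volume form goes back to Varchenko \cite{varchenko}. His proof uses the constancy of the spectrum of an isolated singularity, whereas $\Delta(f)$ usually has non-isolated singularities. We use instead Deligne's theory of logarithmic forms \cite{deligne}, which allows us to extend the Euler vector field of $h$ to a deformation of negative weight (Proposition \ref{euler}).

Both theorems are proved in Section \ref{sec3}. In Section \ref{sec4} we give two consequences, return to the example above, and show that (\ref{star}) cannot be dropped from Proposition \ref{euler}.

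\section{Preliminaries}

We write $x$ and $y$ for coordinates in the source and in the target, and $\lambda\cdot y=(\lambda^{w_1}y_1,\dots,\lambda^{w_p}y_p)$. We also set $E=\sum w_jy_j\partial/\partial y_j$ and $dy=dy_1\wedge\cdots\wedge dy_p$. Fix a common multiple $L$ of the $w_j$ and put
\[
\rho(y)=\Big(\sum|y_j|^{2L/w_j}\Big)^{1/2L},\qquad\mbox{so that}\quad \rho(\lambda\cdot y)=|\lambda|\rho(y).
\]
The standard facts about map germs and about isolated complete intersection singularities (ICIS) that we use can be found in \cite{book} and \cite{looijenga}.

\subsection{Unfoldings and their discriminants}\label{sec21}

\begin{definition}
Two unfoldings $F$ and $F'$ of $f$ are isomorphic if $F'=\Psi\circ F\circ\Phi^{-1}$, where $\Phi$ and $\Psi$ are germs of biholomorphisms which are unfoldings of the identity. We call $F$ topologically trivial if this relation holds for $F'=f\times id$, with $\Phi$ and $\Psi$ only required to be homeomorphisms.
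\end{definition}

All unfoldings of a stable germ are trivial, so there is nothing to prove for stable germs. In particular we may assume that $f$ is not a submersion. By the Mather--Gaffney criterion and homogeneity, the polynomial map $f$ is stable over $\C^p\setminus\{0\}$.

For an unfolding $F$, let $\Sigma(F)$ be the space where $dF$ is not surjective. It is Cohen--Macaulay and finite over the target, and its image $\Delta(F)$ is a hypersurface. The $0$th Fitting ideal of $F_*\mathcal{O}_{\Sigma(F)}$ is principal and commutes with base change. It has a generator $H(y,t)=h_t(y)$ with $h_0=h$, which we call an \textit{equation} of $\Delta(F)$.

Choose $g_1,\dots,g_\tau$, of weights $\nu_1,\dots,\nu_\tau$, whose classes form a basis of $\theta(f)/T\mathcal{A}_ef$. Then
\[
f_b=f+\sum b_kg_k,\qquad b\in B=\C^\tau,
\]
is a miniversal unfolding. Write $B=B_-\oplus B_0\oplus B_+$ according to the sign of $\nu_k$, and put $\lambda\cdot b=(\lambda^{-\nu_k}b_k)_k$. Then $f_{\lambda\cdot b}(\lambda\cdot x)=\lambda\cdot f_b(x)$. Averaging over the circle $|\lambda|=1$, we find an equation $\mathbf{H}(y,b)=h_b(y)$ of the discriminant of this unfolding such that
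\begin{equation}\label{equiv}
h_{\lambda\cdot b}(\lambda\cdot y)=\lambda^dh_b(y).
\end{equation}
This is an identity of power series, so it holds whenever both points lie in a polydisc of convergence. The restriction of $\mathbf{H}$ to $\C^p\times B_-$ is a polynomial, since all its variables have positive weight.

\begin{lemma}\label{local}
Let $H$ be an equation of the discriminant of a one-parameter unfolding of $f$, and let $y\neq0$ be small. Near $(y,0)$ we have $h_t=h\circ\psi_t$, where $\psi_t$ is a holomorphic family of local biholomorphisms with $\psi_0=id$. In particular,
\begin{equation}\label{T}
\frac{\partial H}{\partial t}\in\Big\langle\frac{\partial H}{\partial y_1},\dots,\frac{\partial H}{\partial y_p}\Big\rangle\,\mathcal{O}_{\C^{p+1},(y,0)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is stable over $y$, the unfolding is trivial there. Hence $h_t=U_t\cdot(h\circ\psi'_t)$ with $\psi'_0=id$ and $U_0=1$. Take $\psi_t=U_t^{1/d}\cdot\psi'_t$, where the dot is the action of $\C^*$.
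\end{proof}

\subsection{Vanishing homology}

Let $F$ be a one-parameter unfolding, let $\B$ be a small closed ball centered at $0\in\C^p$, and let $t\neq0$ be small with respect to $\B$. Then $\Delta(f_t)\cap\B$ is the Milnor fibre of the function $t$ on $\Delta(F)$. By Lemma \ref{local} the family is trivial along $\partial\B$, and the critical points of $h_t$ with non-zero critical value stay away from $\partial\B$, so they are isolated. These are the hypotheses of a theorem of Siersma (compare \cite{damonmond} and \cite[Sec. 2]{gimenez}).

\begin{theorem}[\cite{siersma}]\label{siersma}
The space $\Delta(f_t)\cap\B$ has the homotopy type of a wedge of spheres of dimension $p-1$. Their number $N(F)$ is the sum of the Milnor numbers of the critical points of $h_t$ in $\B\setminus\Delta(f_t)$.
\end{theorem}

Thus condition (b) of Theorem \ref{main1} means that $N(F)=0$. For germs of multiplicity $2$ we will need Varchenko's theorem, in the following form.

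\begin{theorem}[\cite{varchenko}, \cite{le}]\label{varchenko}
Let $G$ be a quasi-homogeneous polynomial with an isolated singularity, and let $e_1,\dots,e_r$ be monomials which are linearly independent in its Milnor algebra. Let $G_t=G+\sum\beta_k(t)e_k$, with $\beta_k(0)=0$. Suppose that the part of $G_t^{-1}(0)$ in a Milnor ball has Euler characteristic $1$ for small $t$. Then $\beta_k\equiv0$ whenever $\deg e_k<\deg G$.
\end{theorem}

Indeed, the hypothesis says that the Milnor numbers of the singular points of $G_t^{-1}(0)$ add up to $\mu(G)$. By the non-splitting theorem of Gabrielov, Lazzeri and L\^e there is only one such point. So $G_t$ lies in the $\mu$-constant stratum, which is described in \cite{varchenko}.

\subsection{Thresholds and logarithmic forms}

Recall that $\lct_y(h)$ is the supremum of the numbers $s$ for which $|h|^{-2s}$ is integrable near $y$. It is lower semicontinuous in $y$, it does not increase under restriction to a submanifold, and it is at least the inverse of the multiplicity of $h$ at $y$ (see \cite{kollar}).

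\begin{lemma}\label{criterion}
Let $h$ be a quasi-homogeneous polynomial of degree $d$.
\begin{itemize}
\item[(a)] $\lct_0(h)=\min\{|w|/d,\ c\}$. In particular, (\ref{star}) holds if $\lct_0(h)<c$.
\item[(b)] Give positive weights $q_1,\dots,q_p$ to any system of local coordinates at $0$, and suppose that $h$ has weighted order at least $l$. If $\sum q_j\leq c\cdot l$, then (\ref{star}) holds. In particular, it holds if $h$ has multiplicity at least $p/c$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<s<c$ and $\varepsilon\geq0$, homogeneity gives
\[
I(s,\varepsilon):=\int_{\rho\leq1}|h|^{-2s}\rho^{-2\varepsilon}=\Big(\sum_{k\geq0}4^{-k(|w|-sd-\varepsilon)}\Big)\int_{1/2\leq\rho\leq1}|h|^{-2s}\rho^{-2\varepsilon},
\]
and the last integral is finite. Since $\lct_0(h)\leq c$ by semicontinuity, (a) follows.

Suppose that $|w|>cd$, and fix $0<\varepsilon<|w|-cd$. Then $I(s,\varepsilon)$ is finite for all $s<c$. On the polydisc of radii $r^{q_j}$ in the given coordinates we have $|h|\leq Cr^l$ and $\rho\leq Cr^\kappa$, for some $\kappa>0$. So $r^{\sum q_j-sl-\kappa\varepsilon}$ stays bounded as $r\to0$. Letting $s\to c$ we obtain $\sum q_j\geq cl+\kappa\varepsilon$, which proves (b).
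\end{proof}

A regular differential form on a smooth algebraic variety $Z$ is \textit{logarithmic} if it has at most logarithmic poles on a smooth compactification of $Z$ with normal crossing boundary. This does not depend on the compactification, and it is preserved by pull-back.

\begin{theorem}[{\cite[2.3.5, 3.2.5, 3.2.13, 3.2.14]{deligne}}]\label{deligne}
Logarithmic $k$-forms on $Z$ are closed, and they map isomorphically onto the piece $F^kH^k(Z,\C)$ of the Hodge filtration. Consequently, if a morphism $Z'\to Z$ of smooth varieties induces an isomorphism on $H^k$, then it induces an isomorphism on logarithmic $k$-forms.
\end{theorem}

\section{Topologically trivial unfoldings of a quasi-homogeneous map germ}\label{sec3}

Two implications of Theorem \ref{main1} hold without any restriction.

\begin{lemma}\label{easy}
For all $2\leq p\leq n+1$, we have (c) $\Rightarrow$ (a) $\Rightarrow$ (b).
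\end{lemma}

\begin{proof}
If the $g_k$ have non-negative weight, the polynomial unfolding $f+\sum b_kg_k$ is topologically trivial by Damon's theorem \cite{damon}. Substituting $b_k=\beta_k(t)$ gives the first implication.

A topological trivialization preserves the discriminant. This is clear for $p=n+1$, and for $n\geq p$ it holds because the Milnor fibre of a singular ICIS is not acyclic. Hence, under (a), the Milnor fibre of $t$ on $\Delta(F)$ has the same cohomology as that of $t$ on $\Delta(f)\times\C$. The latter is acyclic, so $N(F)=0$.
\end{proof}

It remains to prove (b) $\Rightarrow$ (c). We do this first when (\ref{star}) holds (Proposition \ref{general}) and then when $m(f)=2$ (Proposition \ref{mult2}). Finally, we show that these two cases account for all the unstable germs in our theorems.

\subsection{The case $|w|\leq c\cdot d$}

We start with a statement about polynomials, in which no map germ is involved.

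\begin{proposition}\label{euler}
Let $H(y,t)$ be a quasi-homogeneous polynomial of degree $d$ on $\C^p\times\C$, $p\geq2$, where $y_j$ has weight $w_j$ and $t$ has weight $1$. Set $h=H(\cdot,0)$ and $g=H(\cdot,1)$. Suppose that
\begin{itemize}
\item[(i)] $h$ is reduced and $|w|\leq c(h)\cdot d$;
\item[(ii)] condition (\ref{T}) holds for every $y\neq0$;
\item[(iii)] $g$ has no critical point outside $g^{-1}(0)$.
\end{itemize}
Then there is a polynomial vector field $\zeta=\partial/\partial t+\sum a_j(y,t)\,\partial/\partial y_j$ with $\zeta(H)=0$.
\end{proposition}

\begin{proof}
Put $\alpha=|w|/d$, and consider the smooth affine varieties
\[
Y=\{H=1\}\subset\C^{p+1}\qquad\mbox{and}\qquad Y_0=Y\cap\{t=0\}=\{h=1\}.
\]
The field $E$ is transverse to $Y_0$. So $\omega_0=(\iota_Edy)|_{Y_0}$ is a nowhere vanishing $(p-1)$-form.

\medskip
\noindent\textbf{Step 1:} \textit{The inclusion $Y_0\subset Y$ is a homotopy equivalence.}

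The function $t:Y\to\C$ is a submersion. Along $Y_0$ this follows from $E(h)=d\cdot h$, and elsewhere from (iii) and homogeneity.

By (ii) and a partition of unity, there are $\delta>0$ and smooth functions $A_j$ on $\{\rho=1,\ |t|\leq\delta\}$ such that $V=\partial/\partial t+\sum A_j\partial/\partial y_j$ annihilates $H$ on this set. Extend them to the cone $\Omega=\{|t|\leq\delta\rho(y),\ y\neq0\}$ by the rule
\[
A_j(r\cdot y,rt)=r^{w_j-1}A_j(y,t),\qquad r>0.
\]
Then $V(H)=0$ on $\Omega$. Moreover $V(\rho)$ is bounded, since it is homogeneous of degree $0$.

Fix $R>0$. Outside a compact set, $Y\cap\{|t|\leq R\}$ lies in the interior of $\Omega$. Gluing $V$ with an arbitrary lift of $\partial/\partial t$ near this compact set, we get a lift of $\partial/\partial t$, tangent to $Y$, along which $\rho$ has bounded derivative. The associated real flows cannot reach infinity in finite time, so they trivialize $t$ over the disc $|t|<R$. Hence $t:Y\to\C$ is a locally trivial fibration, and the claim follows.

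\medskip
\noindent\textbf{Step 2:} \textit{The form $\omega_0$ is logarithmic.}

The map $\C^*\times Y_0\to\{h\neq0\}$ given by $(\lambda,y)\mapsto\lambda\cdot y$ is an unramified covering of degree $d$. It pulls $h$ back to $\lambda^d$, and $dy$ to $\lambda^{|w|-1}d\lambda\wedge\omega_0$. Let $0<s<\alpha$. Integrating first with respect to $\lambda$, we obtain
\[
\int_{1\leq\rho\leq2}|h|^{-2s}\,|dy|^2=C_s\int_{Y_0}\rho^{-2d(\alpha-s)}\,|\omega_0|^2,\qquad C_s>0.
\]
The left-hand side is finite, because $s<\alpha\leq c(h)$. Therefore $\int_{Y_0}\rho^{-\varepsilon}|\omega_0|^2<\infty$ for every small $\varepsilon>0$.

Near a general point of a boundary divisor $\{u=0\}$ of a smooth compactification of $Y_0$, we have $\rho\leq C|u|^{-M}$ for some $M$. A pole of $\omega_0$ of order at least $2$ would make the integral diverge for small $\varepsilon$. So $\omega_0$ has at most simple poles. For a form of top degree, this means that it is logarithmic.

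\medskip
\noindent\textbf{Step 3:} \textit{Construction of a polynomial vector field $\xi$.}

By Steps 1 and 2 and Theorem \ref{deligne}, there is a unique logarithmic $(p-1)$-form $\omega$ on $Y$ with $\omega|_{Y_0}=\omega_0$, and it is closed. A $d$th root of unity $\epsilon$ acts on $Y$ by $(y,t)\mapsto(\epsilon\cdot y,\epsilon t)$, and it multiplies $\omega_0$ by $\epsilon^{|w|}$. By uniqueness, it multiplies $\omega$ by the same factor.

The map $(y,t)\mapsto z=t^{-1}\cdot y$ identifies the quotient of $Y\setminus Y_0$ by this free action with $\{g\neq0\}\subset\C^p$, and $g(z)=t^{-d}$. The form $t^{-|w|}\omega$ is invariant, so it descends. Thus there is a regular vector field $\xi$ on $\{g\neq0\}$ such that
\begin{equation}\label{omega}
\omega=t^{|w|}\,\iota_\xi dz=g^{-\alpha}\,\iota_\xi dz.
\end{equation}

The polynomial $g$ is reduced, because its part of highest degree is $h$. At a general point of a component of $g^{-1}(0)$ we can therefore take local coordinates $(g,z')$. Put $u=1/t$. Then $(u,z')$ are local coordinates on the partial compactification $\{g(z)=u^d\}$ of $Y\setminus Y_0$, and $\omega$ has at most a logarithmic pole along $u=0$. Since $du/u$ is a constant multiple of $dg/g$, the coefficients of $\omega$ in the coordinates $z$ are $O(|g|^{-1})$. By (\ref{omega}), we get $\xi=O(|g|^{\alpha-1})$. As $\alpha>0$, the rational field $\xi$ has no pole along this component. Hence $\xi$ is polynomial.

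\medskip
\noindent\textbf{Step 4:} \textit{We have $\xi=E+($terms of negative weight$)$.}

Write $\xi=\sum_k\xi_k$, where the $j$th coefficient $\xi_{k,j}$ of $\xi_k$ is quasi-homogeneous of degree $w_j+k$. On $Y\setminus Y_0$ we have
\[
dz_j=t^{-w_j}\sigma_j,\qquad\mbox{where}\quad\sigma_j=dy_j-w_jy_j\frac{dt}{t}.
\]
The Euler relation for $H$ gives $\sum(\partial H/\partial y_j)\,\sigma_j=-d\cdot dt/t$ on $Y$. So $\sigma_1,\dots,\sigma_p$ generate the rank $p$ bundle $\Omega^1_Y(\log Y_0)$, and they form a basis of it. By (\ref{omega}), the coefficients of $\omega$ in the induced basis of $\Omega^{p-1}_Y(\log Y_0)$ are, up to sign, the functions
\[
\sum_kt^{-k}\xi_{k,j}(y),\qquad j=1,\dots,p.
\]
These functions are therefore regular along $Y_0$. Suppose that the largest $k$ with $\xi_{k,j}\neq0$ is positive. Then $\xi_{k,j}$ vanishes on $Y_0$, hence everywhere by homogeneity, which is absurd. Thus $\xi_k=0$ for $k>0$.

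Setting $\theta_k=\iota_{\xi_k}dy$, we can now write
\[
\omega=\sum_{k\leq0}t^{-k}\Big(\theta_k-\frac{dt}{t}\wedge\iota_E\theta_k\Big).
\]
Since $\omega$ is regular, its residue $-(\iota_E\theta_0)|_{Y_0}$ is zero. Along $Y_0$, write $\xi_0=aE+\xi'$ with $\xi'$ tangent to $Y_0$. The residue equals $\iota_{\xi'}\omega_0$, so $\xi'=0$. By homogeneity, $\iota_E\theta_0$ vanishes identically. It follows that $\omega|_{Y_0}=\theta_0|_{Y_0}=a\,\omega_0$, so $a=1$. Hence $\xi_0=E$ on $Y_0$, and therefore on $\C^p$.

\medskip
\noindent\textbf{Step 5:} \textit{Conclusion.}

By (\ref{omega}), the equation $d\omega=0$ reads $\alpha\,\xi(g)=g\operatorname{div}\xi$. For $k<0$ the polynomial $\operatorname{div}\xi_k$ has negative degree, so it is zero. Thus $\operatorname{div}\xi=|w|$ and $\xi(g)=d\cdot g$. After homogenization, the field $\sum_{k\leq0}t^{-k}\xi_k$ sends $H$ to $d\cdot H$. The field $E+t\,\partial/\partial t$ does the same. Subtracting and dividing by $t$, we see that
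\[
\zeta=\frac{\partial}{\partial t}-\sum_{k<0}t^{-k-1}\xi_k
\]
annihilates $H$.
\end{proof}

We now return to the miniversal unfolding of $f$ introduced in Section \ref{sec21}.

\begin{lemma}\label{negative}
Suppose that $f$ satisfies (\ref{star}), and let $b\in B_-\setminus\{0\}$. Then the polynomial $h_b$ has an isolated critical point with non-zero critical value.
\end{lemma}

\begin{proof}
Consider the unfolding $F(x,t)=(f_{t\cdot b}(x),t)$ and the polynomial $H(y,t)=\mathbf{H}(y,t\cdot b)$, which is quasi-homogeneous with $t$ of weight $1$. By Lemma \ref{local} and homogeneity, (\ref{T}) holds for all $y\neq0$. Together with the Euler relation, this shows that $H$ lies in the ideal of the $\partial H/\partial y_j$ near each point of $\{\rho=1,\ t=0\}$. By homogeneity, the critical points of $h_b=H(\cdot,1)$ outside $h_b^{-1}(0)$ form a bounded set. This set is constructible, so it is finite.

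Suppose that it is empty. Then Proposition \ref{euler} gives a field $\zeta=\partial/\partial t+\sum a_j\partial/\partial y_j$ tangent to $\Delta(F)$. We claim that $\zeta\circ F=dF(\eta)$ for some germ of holomorphic vector field $\eta$.

If $p=n+1$, then $F$ is the normalization of $\Delta(F)$, and derivations lift to the normalization \cite{seidenberg}. If $n\geq p$, then $\Sigma(F)$ has the expected codimension, so the cokernel of $dF$ is a Cohen--Macaulay module with support $\Sigma(F)$. It is therefore enough to lift $\zeta$ at a general point of each component of $\Sigma(F)$. Such a point is a fold point, because each component meets $t=0$ in a component of $\Sigma(f)$, which has dimension $p-1\geq1$. At a fold point every field tangent to the discriminant lifts. This proves the claim.

Necessarily $\eta=\partial/\partial t+\eta'$, with $\eta'$ tangent to $\C^n$. Writing $a=(a_1,\dots,a_p)$, we get
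\[
\frac{\partial f_{t\cdot b}}{\partial t}=a(f_{t\cdot b},t)-df_{t\cdot b}(\eta').
\]
Let $l\geq1$ be the least value of $-\nu_k$ for which $b_k\neq0$. Then $f_{t\cdot b}\equiv f$ modulo $t^l$. Comparing the coefficients of $t^{l-1}$, we obtain
\[
l\sum_{\nu_k=-l}b_kg_k\in T\mathcal{A}_ef.
\]
This contradicts the choice of the $g_k$.
\end{proof}

\begin{proposition}\label{general}
If $f$ satisfies (\ref{star}), then (b) implies (c).
\end{proposition}

\begin{proof}
By versality, we may assume that $f_t=f_{\beta(t)}$ for some germ $\beta:(\C,0)\to(B,0)$. We must show that the component $\beta_-$ of $\beta$ in $B_-$ is zero. Suppose that it is not.

Choose the ball $\B$ and $\delta>0$ so that $\B\times\{\|b\|\leq\delta\}$ lies in a polydisc of convergence of $\mathbf{H}$, where $\|\cdot\|$ is the maximum norm. Take $t_i\to0$ with $\beta_-(t_i)\neq0$, and set $b^i=\beta(t_i)$. By (b) and Theorem \ref{siersma}, for large $i$ the function $h_{b^i}$ has no critical point in $\B$ with non-zero critical value.

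Choose $\lambda_i>0$ such that $\|\lambda_i\cdot\beta_-(t_i)\|=\delta$. Then $\lambda_i\to\infty$, and the components of $\lambda_i\cdot b^i$ in $B_0$ and $B_+$ tend to $0$. After passing to a subsequence,
\[
\lambda_i\cdot b^i\longrightarrow b\in B_-\setminus\{0\}.
\]
Let $y$ be a critical point of $h_b$ given by Lemma \ref{negative}, and choose $0<r\leq1$ such that $r\cdot y$ lies in the interior of $\B$. By (\ref{equiv}), $r\cdot y$ is an isolated critical point of $h_{r\cdot b}$ with non-zero critical value.

Isolated critical points of holomorphic functions persist under small perturbations. So, for large $i$, the function $h_{(r\lambda_i)\cdot b^i}$ has a critical point $y^i\in\B$ with non-zero critical value. We may assume that $r\lambda_i\geq1$. By (\ref{equiv}) again, $(r\lambda_i)^{-1}\cdot y^i\in\B$ is a critical point of $h_{b^i}$ with non-zero critical value. This is a contradiction.
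\end{proof}

\subsection{The case of multiplicity $2$}

If $p=n+1$, then $m(f)$ is the local degree of the composition of $f$ with a generic projection to $\C^n$. Hence $m(f)\geq4$ when $f$ has corank at least $2$. If $n\geq p$, then
\begin{equation}\label{mumu}
m(f)=\mu+\mu',
\end{equation}
where $\mu$ and $\mu'$ are the Milnor numbers of $f^{-1}(0)$ and of the preimage of a generic line through $0$ (see \cite[Ch. 5]{looijenga}). Here $\mu'=0$ in corank $1$, while $\mu\geq3$ and $\mu'\geq1$ in higher corank. In both cases, $f$ is stable if $m(f)=1$, and it has corank $1$ if $m(f)$ is $2$ or $3$.

The normal forms used below are obtained by the splitting lemma and by completing powers. These changes of coordinates can be chosen to commute with the $\C^*$-actions, so they do not affect condition (c).

\begin{proposition}\label{mult2}
If $m(f)=2$, then (b) implies (c).
\end{proposition}

\begin{proof}
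We may assume that $f$ is unstable. If $p=2$, then $c=1$, and Lemma \ref{criterion}(b) and Proposition \ref{general} apply. So let $p\geq3$.

\medskip
\noindent$\bullet$ \textbf{Case $n\geq p$.} We can write $f(u,x,z)=(u,\ x^3+a(u)x+Q(z))$, where $u\in\C^{p-1}$, $x\in\C$, $Q$ is a non-degenerate quadratic form, and $a$ has an isolated singularity. By the versality theorem for functions, applied first to $x^3+Q$ and then to $a$, the unfolding $F$ is isomorphic to one in which $a$ is replaced by $a_t=a+\sum\beta_k(t)e_k$. Here the $e_k$ form a monomial basis of the Milnor algebra of $a$.

The map $f_t$ is a homeomorphism from its critical set $\{3x^2+a_t(u)=0,\ z=0\}$ onto $\Delta(f_t)$. So (c) follows from Theorem \ref{varchenko} with $G=3x^2+a(u)$.

\medskip
\noindent$\bullet$ \textbf{Case $p=n+1$.} We can write $f(u,x)=(u,\ x^2,\ xG(u,x))$, where $u\in\C^{n-1}$, $x\in\C$, and $G$ is even in $x$ and has an isolated singularity. Every element of $\theta(f)$ is congruent modulo $T\mathcal{A}_ef$ to some $(0,0,xe)$ with $e$ even in $x$. Such an element lies in $T\mathcal{A}_ef$ if $e$ is in the Jacobian ideal of $G$. By versality we may therefore assume that
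\[
f_t=(u,\ x^2,\ xG_t),\qquad G_t=G+\sum\beta_k(t)e_k,
\]
where the $e_k$ are monomials, even in $x$, which are independent in the Milnor algebra of $G$.

Let $D=G_t^{-1}(0)\cap f_t^{-1}(\B)$ and $D'=D\cap\{x=0\}$. The function $G(u,0)$ also has an isolated singularity. So there are integers $N,N'\geq0$ with
\[
\chi(D)=1+(-1)^{n-1}N\qquad\mbox{and}\qquad\chi(D')=1+(-1)^{n}N'.
\]
The map $f_t$ is $2$-to-$1$ on $D\setminus D'$ and $1$-to-$1$ elsewhere. Hence
\[
\chi(\Delta(f_t)\cap\B)=1-\frac{\chi(D)-\chi(D')}{2}=1+(-1)^n\,\frac{N+N'}{2}.
\]
Condition (b) forces $N=0$, and Theorem \ref{varchenko} gives (c).
\end{proof}

\subsection{Germs which satisfy the inequality}

We first compute $c$, and then record a simple fact about curves.

\begin{lemma}\label{values}
(a) Suppose that $p=n+1$, and that $f$ has corank $1$ or $n\leq6$. Then $c=1$.

\noindent(b) The discriminant of a stable germ of type $A_k$, with $n\geq p$, has threshold $\frac{k+3}{2k+2}$. For type $D_4$ the threshold is at most $\frac23$.

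\noindent(c) Suppose that $n\geq p$. Then $c\geq\frac56$ if $p=3$, and $c\geq\frac34$ if $p=4$.
\end{lemma}

\begin{proof}
In suitable coordinates, the discriminants of the branches of a stable multi-germ have equations in disjoint sets of variables. So the threshold of their union is the minimum of their thresholds, and it suffices to consider one branch at a time.

(a) The points of corank at least $2$ of a stable map have codimension $6$ in the source. By homogeneity, $f$ has no such point outside the origin. The image of a stable germ of corank at most $1$ is, up to a smooth factor, the hypersurface $\operatorname{Res}(P,Q)=0$. Here $P$ runs over the monic polynomials of some degree $k$, and $Q$ over the polynomials of degree less than $k$.

Use as variables the roots $x_i$ of $P$ and the values $q_i=Q(x_i)$. The Jacobians of $(x_i)\mapsto P$ and of $Q\mapsto(q_i)$ both equal the Vandermonde determinant, up to sign. So the volume form becomes $\pm\,dx\wedge dq$, while $\operatorname{Res}(P,Q)=q_1\cdots q_k$. Hence $|\operatorname{Res}|^{-2s}$ is locally integrable for all $s<1$.

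(b) For the minimal stable germ of type $A_k$ the target weights are $2,\dots,k+1$ and $d=k(k+1)$. Only types $A_j$ with $j<k$ occur away from the origin. For $D_4$ the target weights are $1,2,2,3$ and $d=12$. Now use Lemma \ref{criterion}(a) and induction on $k$.

(c) The type of the stable multi-germ of $f$ over $y\neq0$ is constant along the orbit of $y$. So its branches have Tjurina number at most $p-1\leq3$, and they are of type $A_k$ with $k\leq p-1$. Apply (b).
\end{proof}

\begin{lemma}\label{curve}
Let $C$ be a reduced quasi-homogeneous complete intersection curve. If the sum of the weights of the variables exceeds the sum of the degrees of the equations, then $C$ is smooth.
\end{lemma}

\begin{proof}
The difference of the two sums is the degree of a generator of the dualizing module. On the normalization of a branch, with a homogeneous parameter $s$, this generator is then a multiple of $s^k\,ds/s$ with $k>0$. So it has no pole, and the conductor is the unit ideal.
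\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion and situation (1) follow from Lemma \ref{easy} and Propositions \ref{general} and \ref{mult2}. In the other situations we show that $f$ satisfies (\ref{star}) or is stable.

(2) By a theorem of Mather, a stable germ is $\mathcal{A}$-equivalent to a polynomial map of degree at most $p+1$. By B\'ezout's theorem, the multiplicity of its discriminant is bounded by a number $M(n,p)$. Thus $c\geq1/M(n,p)$, and Lemma \ref{criterion}(b) shows that we can take $K(n,p)=p\cdot M(n,p)$.

(3) This follows from Lemmas \ref{values}(a) and \ref{criterion}(b).

(4) Put $m=m(f)$. The same two lemmas apply if $m\geq n+1$, so let $m=n\geq2$. Write $f(u,x)=(u,P(u,x),Q(u,x))$, where $P(0,x)=x^m$ and $Q(0,x)$ has order at least $m$. If $v$ is the weight of $x$, then $w_n=mv$. The equation $h$ is the product of $y_{n+1}-Q(u,x)$ over the $m$ roots $x$ of $P(u,x)=y_n$. Hence $d=m\,w_{n+1}$.

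The multiple point space $D^k(f)\subset\C^{n-1}\times\C^k$ is defined by the divided differences of $P$ and $Q$ of orders $1,\dots,k-1$. By the Marar--Mond criterion \cite[Th. 2.14]{mararmond}, $D^m(f)$ is an ICIS of dimension $n-m+1=1$. The sum of the weights of its variables minus the sum of the degrees of its equations is
\[
\sum_{j=1}^{n-1}w_j+mv-\sum_{i=1}^{m-1}\big((w_n-iv)+(w_{n+1}-iv)\big)=|w|-m\,w_{n+1}=|w|-d.
\]
If this number is not positive, then (\ref{star}) holds, since $c=1$. Otherwise $D^m(f)$ is smooth by Lemma \ref{curve}, so its equations have independent linear parts. Then every $D^k(f)$ with $k\leq m$ is smooth of the expected dimension, and $D^k(f)$ is empty for $k>m$. By the same criterion, $f$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}(1) we may assume that $m(f)\geq3$. If $p=2$, then $c=1$ and Lemma \ref{criterion}(b) gives (\ref{star}). If $p=n+1$, then situation (3) of Theorem \ref{main2} applies, unless $n=m(f)=3$. In that case $f$ has corank $1$, and situation (4) applies.

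It remains to show that $f$ satisfies (\ref{star}) or is stable when $n\geq p$ and $p\in\{3,4\}$. Note that $h$ is a restriction of the equation of the discriminant of a stable unfolding of $f$. So, if the ICIS $f^{-1}(0)$ deforms to a singularity of some type, then $\lct_0(h)$ is at most the threshold of the stable discriminant of that type.

\medskip
\noindent$\bullet$ \textbf{Case $p=3$.} Here $c\geq\frac56$. If $m(f)\geq4$, use Lemma \ref{criterion}(b). If $m(f)=3$, then $f^{-1}(0)$ has type $A_3$. So $\lct_0(h)\leq\frac34<c$, and Lemma \ref{criterion}(a) applies.

\medskip
\noindent$\bullet$ \textbf{Case $p=4$.} Here $c\geq\frac34$. If $m(f)\geq6$, use Lemma \ref{criterion}(b). Otherwise, by (\ref{mumu}) and the classification of ICIS with small Milnor number (see \cite[Ch. 7]{looijenga}), $f^{-1}(0)$ has one of the types
\[
A_3,\quad A_4,\quad A_5,\quad D_4,\quad D_5,\quad I_{2,2},\quad I_{2,3}.
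\]
The last two are the fat points defined by $(x_1x_2,\ x_1^2+x_2^2)$ and $(x_1x_2,\ x_1^2+x_2^3)$. Apart from $A_3$ and $I_{2,2}$, all these types deform to $A_4$ or to $D_4$. For them $\lct_0(h)\leq\frac{7}{10}<c$, and Lemma \ref{criterion}(a) applies.

For type $I_{2,2}$, the germ $f$ is obtained from the stable germ
\[
(x_1,x_2,u_1,u_2)\mapsto(x_1^2+u_1x_2,\ x_2^2+u_2x_1,\ u_1,\ u_2)
\]
by a transverse base change $\gamma:(\C^4,0)\to(\C^4,0)$. The discriminant of the stable germ has degree $8$ for the weights $(2,2,1,1)$. Transversality means that $\gamma_1$ and $\gamma_2$ are part of a system of coordinates. Give them weight $2$, and give weight $1$ to the other two coordinates. Then $h$ has weighted order at least $8$. Since $6\leq 8c$, Lemma \ref{criterion}(b) applies.

For type $A_3$, write $f(u,x,z)=(u,\ x^4+a(u)x^2+a'(u)x+Q(z))$, with $u\in\C^3$ and $Q$ a non-degenerate quadratic form. Let $v$ be the weight of $x$, and let $W$ be the sum of the weights of the $u_i$. Then $|w|=W+4v$ and $d=12v$, so (\ref{star}) holds if $W\leq5v$. Since $f$ is stable outside the origin, $\{a=a'=0\}$ is a reduced complete intersection curve, with equations of degrees $2v$ and $3v$. If $W>5v$, it is smooth by Lemma \ref{curve}. Then $(a,a')$ is a submersion and $f$ is stable.
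\end{proof}

\section{Consequences, examples and a remaining question}\label{sec4}

\subsection{Two consequences}

The first consequence is an obstruction to topological triviality which can be checked by linear algebra.

\begin{corollary}\label{cor1}
Let $f$ be as in Theorem \ref{main1} or Theorem \ref{main2}, and let $F=(f_t,t)$ be a topologically trivial unfolding of $f$. Then the part of negative weight of $\partial f_t/\partial t|_{t=0}$ lies in $T\mathcal{A}_ef$.
\end{corollary}

\begin{proof}
The class of $\partial f_t/\partial t|_{t=0}$ in the graded space $\theta(f)/T\mathcal{A}_ef$ depends only on the isomorphism class of $F$. Now apply (c).
\end{proof}

\begin{example}
\rm Let $f(x,y)=(x^2,y^3,(x+y)^5)$, as in the Introduction. The part of weight $-1$ of $T\mathcal{A}_ef$ is spanned by
\[
\partial f/\partial x,\qquad\partial f/\partial y,\qquad(0,x^2,0),\qquad(0,0,x^4).
\]
A combination of these vectors whose first two coordinates vanish is a multiple of the last one. So $(0,0,xy^3)\notin T\mathcal{A}_ef$. By Corollary \ref{cor1}, no unfolding of the form $f+t(0,0,xy^3)+O(t^2)$ is topologically trivial.
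\end{example}

The second consequence is a statement of L\^e--Ramanujam type for Mond's image Milnor number $\mu_I$.

\begin{corollary}\label{cor2}
Let $f$ be as in Theorem \ref{main1} or Theorem \ref{main2}, with $p=n+1$ and $(n,p)$ in Mather's nice dimensions. Let $F$ be an origin preserving one-parameter unfolding for which $\mu_I(f_t)$ is constant. Then $F$ is isomorphic to an unfolding of non-negative weight, and hence it is topologically trivial.
\end{corollary}

\begin{proof}
By \cite[Th. 2.6]{gimenez}, we have $\mu_I(f)=N(F)+\sum_y\mu_I(f_t;y)$, where $y$ runs over the image of $f_t$. The term with $y=0$ already equals $\mu_I(f)$. So $N(F)=0$, which is condition (b).
\end{proof}

\subsection{The role of the inequality}

The inequality in Proposition \ref{euler} cannot be omitted.

\begin{example}\label{perazzo}
\rm Consider Perazzo's cubic $H=y_1^2y_3+y_2^2y_4+ty_1y_2$, with all weights equal to $1$. The ideal generated by the $\partial H/\partial y_j$ contains $y_1^2$, $y_2^2$, $y_1y_2y_3$ and $y_1y_2y_4$. So conditions (ii) and (iii) of Proposition \ref{euler} hold, and $h$ is reduced. However, the five partial derivatives of $H$ are linearly independent quadrics, so there is no field $\zeta$ as in the proposition. Here $|w|/d=4/3>c(h)$.
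\end{example}

Example \ref{perazzo} concerns polynomials only, and it does not give a negative answer to Question 1. It shows that a proof without (\ref{star}) has to use more about discriminants than condition (\ref{T}). We leave this case open.

\begin{flushleft}
\textbf{Question 2:} Does the conclusion of Theorem \ref{main1} hold when $p\geq5$, $m(f)\geq3$ and $|w|>c\cdot d$?
\end{flushleft}

\end{document}
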